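# Tight Approximation Ratios for Revenue Management with Consecutive Stays under General Choice Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study network revenue management in which each customer requests at most $L$ consecutive slots and chooses among the resources offered to her. Constant-factor approximations of the optimal online policy are known for multinomial logit and Markov chain choice. For general choice models, the best known ratio was $\Omega(1/\log L)$, and it was open whether a constant is possible. We determine the answer up to absolute constants. Let $\rho$ bound the ratio between two prices quoted to the same customer. Under random utility choice, with the usual oracle for static assortment optimization, the best ratio of a polynomial-time policy is
$$\Theta\left(\max\left\{\frac{1}{1+\log\rho},\ \frac{\log\log L}{\log L}\right\}\right)$$
unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Thus every random utility model admits a constant factor when prices are comparable, and no constant factor is possible in general. The hardness holds with stationary arrivals, one nightly rate per room, and static assortment problems of constant size. We also rule out a constant factor for the nested logit model with a single nest. Both of our policies extend to products with arbitrary pooled nightly inventories.

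## 1. Introduction

In network revenue management (NRM), a seller with fixed capacities faces a random stream of requests, and one sale may use several capacities at once (Gallego and van Ryzin 1997). In many travel applications these capacities are consecutive nights in a room or consecutive legs in a seat. This paper asks how much of the optimal revenue an efficient policy can earn in such a system when customers follow a general choice model. Two scenarios illustrate what turns out to matter.

First, consider a railway that shows each passenger a map of selected free seats. Preferences over windows, tables and carriages may be complicated, but the fare for a given journey hardly depends on the seat.

Second, consider a rental platform whose listings range from spare rooms to villas. Showing a cheap unit may divert a guest who would have paid for an expensive one. The value of keeping a unit free for a long stay then depends heavily on which other units are free for that stay.

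We show that the first scenario admits a constant-factor policy under every random utility model, and that the second does not.

#### Our Model.

There are $M$ resources, each with $N$ ordered slots, and $T$ booking periods. In each period at most one customer arrives, with a type drawn independently from a known distribution. A type specifies an interval of at most $L$ slots, a price for each resource, and a choice model. The seller offers a set of resources that are vacant throughout the interval. The *price spread* $\rho$ bounds the ratio between two positive prices of the same type. Prices of different types are unrestricted. The benchmark is the *online optimum*, the expected revenue of the best policy with unlimited computing power.

#### Theoretical Results.

Rusmevichientong et al. (2023) study this problem for substitutable choice models and obtain a ratio of $\Omega(1/L)$. The length-bucketing method of Simchi-Levi et al. (2025), adapted to known arrival distributions, gives $\Omega(1/\log L)$. Hu and Wu (2025) obtain the first constant ratios, for the basic attraction model, which includes multinomial logit (MNL). They also prove that a ratio of $0.95+\epsilon$ is NP-hard, and ask whether constant ratios extend to general choice models. Zhang et al. (2026) obtain a constant for Markov chain choice when each period has one possible type.

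We settle the general question. For $L\ge16$ and $\rho\ge1$, let
$$\Gamma(L,\rho)=\min\left\{1+\ln\rho,\ \frac{\ln L}{\ln\ln L}\right\}.$$

**Theorem 1.** *Consider random utility choice with stays of at most $L$ slots, price spread at most $\rho$, and the oracles of Section 3.2.*

*(i) A polynomial-time policy has approximation ratio $\Omega(1/\Gamma(L,\rho))$.*

*(ii) For every fixed $L$ and $\rho$, no polynomial-time policy has a ratio above $104/\Gamma(L,\rho)$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

Table 1 lists the results in more detail.

**Table 1. Approximation Ratios against the Online Optimum**

| Choice model | Earlier guarantee | This paper |
|---|---|---|
| MNL | $0.171$ (Hu and Wu); $1/2$† (Zhang et al.) | – |
| Markov chain | $(1-1/e)/2$† (Zhang et al.) | – |
| Nested logit, dissimilarity $\gamma<1$ | $\Omega(1/\log L)$ | $\le(\log L)^{-\Omega(\gamma)}$ (Thm. 5) |
| Random utility, bounded $\rho$ | $\Omega(1/\log L)$ | $\ge(1/8-\epsilon)/(1+\ln\rho)$ (Thm. 2) |
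| Random utility | $\Omega(1/\log L)$ | $\Theta(1/\Gamma(L,\rho))$ (Thm. 1) |
| Substitutable | $\Omega(1/\log L)$ | $\Theta(\log\log L/\log L)$ (Thms. 3, 4) |

*Note.* † Bernoulli arrivals only. Upper bounds assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$.

The rate $\log\log L/\log L$ is also the best possible against the *offline* optimum for interval requests (Im and Wang 2011, Chawla et al. 2019). Under MNL, passing to the online benchmark removes the dependence on $L$. Under general choice, it gains only a constant.

#### Technical Contributions.

*Hardness with easy assortment problems.* Static assortment optimization is itself hard under general rankings (Aouad et al. 2018), so dynamic results customarily assume an oracle for it. A meaningful lower bound must survive that oracle. In our instances each customer considers a constant number of rooms. Nested stays force each room to specialize in one of $K$ stay lengths. A new ranking model yields revenue $\Omega(K)$ when one complete group of rooms is available, but only $O(1)$ when a $1/K$ share of every group is available. Label Cover hides the specialization that completes a group for every customer. The construction needs only $\rho=2^{K-1}$ and $L\le K^{2K}$, which makes it tight in both parameters.

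*Caps on sale probabilities.* Earlier constant-factor policies round a fluid relaxation, using the structure of a particular choice model. We instead let each resource announce a cap on the probability with which it may be sold. Under every random utility model, the revenue attainable under given caps is approximated by a submodular function of the caps. We can then plan the resources one at a time. This policy needs no assortment oracle.

*Extension to pooled inventories.* Online interval coloring, used only in the analysis, transfers this guarantee to the classical model in which a sale need not be assigned to a physical unit.

#### Organization.

Section 2 reviews related work and Section 3 defines the model. Section 4 solves a single-resource control problem. Sections 5 and 6 give the two policies, and Section 7 proves the hardness results. Section 8 treats pooled inventories.

## 2. Literature Review

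Our work draws on three streams of research.

#### Network Revenue Management.

When a sale uses up to $L$ arbitrary resources, Ma et al. (2020) guarantee a ratio of $1/(1+L)$. The closest papers to ours are Hu and Wu (2025) and Zhang et al. (2026). From the former we take the decomposition of a resource into maximal vacant intervals, and the coupling of actual sales with independent virtual updates. Section 6 uses the choice-based linear program (see Liu and van Ryzin 2008) and decomposes it by resource in the manner of Gallego et al. (2015).

#### Assortment Optimization.

The static problem is solvable in polynomial time under the standard nested logit model (Davis et al. 2014). Under random utility, offering all products above a price threshold earns a $1/(1+\ln\rho)$ share of the static optimum (Berbeglia and Joret 2020; see also Aouad et al. 2018). We use the same threshold argument. We meet our caps with a fluid stock-out process of the kind studied by Honhon et al. (2010).

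#### Online Allocation and Its Complexity.

Papadimitriou et al. (2024) initiated the approximation of the online optimum in Bayesian matching. Discarding capacity to preserve independence is due to Braverman et al. (2025). Nested intervals underlie the information-theoretic lower bound of Im and Wang (2011), and we use the matching prophet inequality of Chawla et al. (2019) as a black box. Our planning step follows the locally greedy method of Fisher et al. (1978). Our encoding of labels by partitions is in the tradition of Feige (1998) and Khot et al. (2008).

## 3. Model

Write $[n]=\{1,\dots,n\}$ and $u(A)=\sum_{j\in A}u_j$. The set of resources, also called rooms, is $\mathcal M=[M]$. The *status* of resource $j$ at the start of period $t$ is its set $s^j_t\subseteq[N]$ of vacant slots. The initial statuses are given.

### 3.1. Arrivals and Policies

Period $t$ has an explicitly listed set $\Theta_t$ of types. We regard these sets as disjoint and call their union $\Theta$. Type $\theta\in\Theta_t$ arrives with probability $p_\theta$, where $\sum_{\theta\in\Theta_t}p_\theta\le1$, and periods are independent. Arrivals are *Bernoulli* if every $|\Theta_t|=1$. They are *stationary* if all periods have the same distribution.

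Type $\theta$ requests an interval $I_\theta$. After seeing the type, the seller offers a set $S$ of resources that are vacant on $I_\theta$. The customer buys $j\in S$ with probability $\phi_\theta(j,S)$, pays $w_{\theta j}\ge0$, and occupies $I_\theta$ on $j$. We set $\phi_\theta(j,S)=0$ for $j\notin S$.

Let $\overline V$ denote the online optimum. A possibly randomized policy has *approximation ratio* $\alpha$ if it runs in polynomial time and earns at least $\alpha\overline V$ in expectation on every instance.

### 3.2. Choice Models

A choice model is *substitutable* if $\phi(j,S)\ge\phi(j,S')$ whenever $j\in S\subseteq S'$. It is a *random utility model* if the customer draws a ranking of $\mathcal M\cup\{0\}$ and takes the first element of $S\cup\{0\}$, where $0$ means no purchase.

Random utility models are substitutable. Their total demand $D(S)=\sum_j\phi(j,S)$ is the probability that $S$ meets the set of resources ranked above $0$. Hence $D$ is monotone and submodular, with $D(\emptyset)=0$.

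We always assume an oracle that returns $\phi_\theta(j,S)$. An *assortment oracle* takes arbitrary real numbers $w'_j$ and returns a set $S$ maximizing $\sum_jw'_j\phi_\theta(j,S)$.

## 4. Warm-up: Controlling a Single Resource

Both policies rely on the following problem. Fix a resource and bounds $\bar u_\theta\in[0,1]$.

**Definition 1 (Control).** A *control* chooses, in each period $t$, numbers $u_\theta\in[0,\bar u_\theta]$ for all $\theta\in\Theta_t$, with $u_\theta=0$ unless $I_\theta\subseteq s_t$. It may use the history and arbitrary side information. Conditional on all this information, the status becomes $s_t\setminus I_\theta$ with probability $p_\theta u_\theta$ for each $\theta\in\Theta_t$, and is otherwise unchanged.

Let $r_\theta$ be continuous piecewise linear functions with $r_\theta(0)=0$. The *value* of a control is $\sum_\theta p_\theta\mathbb E[r_\theta(u_\theta)]$. Put $G_{T+1}=0$ and, for $\theta\in\Theta_t$, put $\Delta_\theta(s)=G_{t+1}(s)-G_{t+1}(s\setminus I_\theta)$. Define
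$$G_t(s)=G_{t+1}(s)+\sum_{\theta\in\Theta_t:\,I_\theta\subseteq s}p_\theta\max_{0\le u\le\bar u_\theta}\{r_\theta(u)-u\Delta_\theta(s)\}.\tag{DP}$$
The next statement is a small variation on Proposition 1 of Hu and Wu (2025).

**Proposition 1.** *The largest value of a control is $G_1(s_1)$, and the maximizers in (DP) attain it. The values $G_t(s)$ and the maximizers can be computed in polynomial time.*

*Proof.* Under any control, (DP) shows that the period-$t$ reward plus $G_{t+1}(s_{t+1})$ has conditional mean at most $G_t(s_t)$. Equality holds for the maximizers. Summing over $t$ proves the first claim.

Suppose that $G_{t+1}(s)$ is the sum of $G_{t+1}(J)$ over the maximal intervals $J$ of $s$. Then $\Delta_\theta(s)=\Delta_\theta(J)$ for the unique such $J$ containing $I_\theta$, so (DP) shows that $G_t$ has the same property. It therefore suffices to tabulate $O(TN^2)$ values. Each maximum is attained at a breakpoint or an endpoint. ∎

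## 5. Policy for Bounded Price Spread

In this section all choice models are random utility models, and no assortment oracle is assumed.

#### Surrogate Revenue.

Fix a type and drop its index. Let $\omega_1<\dots<\omega_k$ be its distinct positive prices, let $\omega_0=0$, and let $E_i=\{j:w_j\ge\omega_i\}$. For a vector of *caps* $u\in[0,1]^M$, define
$$H_i(u)=\min_{A\subseteq E_i}\{D(A)+u(E_i\setminus A)\},\qquad F(u)=\sum_{i=1}^k(\omega_i-\omega_{i-1})H_i(u).$$
We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum.

**Lemma 1.**

*(i) $F$ is nondecreasing, is $w_j$-Lipschitz in coordinate $j$, and can be evaluated in polynomial time. Moreover, $F(0)=0$ and $F(u\vee u')+F(u\wedge u')\le F(u)+F(u')$.*

*(ii) If $u\le\phi(\cdot,S)$ for some $S$, then $F(u)=\sum_jw_ju_j$.*

*(iii) Given $u$, one can compute in polynomial time a random assortment, contained in $\{j:u_j>0\}$, whose sale probabilities $y$ satisfy*
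$$y\le u,\qquad\sum_jw_jy_j\ge\frac{F(u)}{2(1+\ln\rho)}.$$

*Proof.* (i) Each $H_i$ is nondecreasing and vanishes at $0$. It is 1-Lipschitz in the coordinates of $E_i$ and does not depend on the others. Evaluating it is a submodular minimization, which takes polynomial time (Grötschel et al. 1981).

Let $A$ and $A'$ attain $H_i(u)$ and $H_i(u')$. Checking each coordinate gives
$$(u\vee u')(E_i\setminus(A\cup A'))+(u\wedge u')(E_i\setminus(A\cap A'))\le u(E_i\setminus A)+u'(E_i\setminus A').$$
Adding $D(A\cup A')+D(A\cap A')\le D(A)+D(A')$ proves the required inequality for $H_i$, and hence for $F$.

(ii) For every $A$, substitutability gives $u(A)\le D(A\cap S)\le D(A)$. Thus $H_i(u)=u(E_i)$, and the sum defining $F$ telescopes.

(iii) Fix $i$ and run the following process for $\sigma\in[0,1]$, starting from $y(0)=0$:
$$S(\sigma)=\{j\in E_i:y_j(\sigma)<u_j\},\qquad\frac{dy_j}{d\sigma}=\phi(j,S(\sigma)).$$
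The set $S(\sigma)$ only shrinks, so it changes at most $M$ times. Offering $S(\sigma)$ for a uniform $\sigma$ gives sale probabilities $y=y(1)\le u$.

Let $A=S(1)$. Since $A$ is always offered, $y(E_i)\ge D(A)$. Since all other resources in $E_i$ reach their caps, $y(E_i)\ge u(E_i\setminus A)$. Hence $y(E_i)\ge H_i(u)/2$, and the revenue is at least $\omega_iH_i(u)/2$. Use the index $i$ with the highest revenue. The claim follows from
$$F(u)\le\Big(\sum_i\frac{\omega_i-\omega_{i-1}}{\omega_i}\Big)\max_i\omega_iH_i(u)\le(1+\ln\rho)\max_i\omega_iH_i(u).\qquad∎$$

#### Algorithm Design.

*Planning stage.* Set $\bar u_{\theta j}=\phi_\theta(j,\{j\})$ if $I_\theta\subseteq s^j_1$, and $\bar u_{\theta j}=0$ otherwise. Suppose that controls for resources $1,\dots,j-1$ have been chosen. Run them independently, and let $U_{\theta,<j}$ be the random vector of numbers they assign to $\theta$. Resource $j$ is rewarded with its expected marginal contribution,
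$$r_{\theta j}(u)=\mathbb E\big[F_\theta(U_{\theta,<j},u,\mathbf 0)-F_\theta(U_{\theta,<j},0,\mathbf 0)\big].\tag{1}$$

Fix $\epsilon\in(0,1/8)$ and let $\delta=\epsilon/(M|\Theta|)$. Simulation gives piecewise linear estimates $\hat r_{\theta j}$ with $\hat r_{\theta j}(0)=0$ such that, with probability at least $1-\epsilon$,
$$|\hat r_{\theta j}(u)-r_{\theta j}(u)|\le\delta w_{\theta j}\bar u_{\theta j}\quad\text{for all }\theta,\ j\text{ and }u\in[0,\bar u_{\theta j}].\tag{2}$$
Appendix A gives the details. The control of $j$ is the one that Proposition 1 provides for the rewards $\hat r_{\theta j}$.

*Selling stage.* Each control runs on a *virtual status* contained in the actual one, and its numbers serve as caps. To keep the virtual statuses independent, we use the following variant of the coupling of Hu and Wu (2025), proved in Appendix A.

**Proposition 2.** *Let $q_{\theta j}\ge0$ satisfy $\sum_{\theta\in\Theta_t}q_{\theta j}\le1$ for each $j$. Suppose that a random outcome equals $(\theta,j)$ with probability $z_{\theta j}\le q_{\theta j}/2$ and is otherwise empty, where $\sum_{\theta,j}z_{\theta j}\le1/2$. Given the outcome, one can sample $X_1,\dots,X_M\in\Theta_t\cup\{\bot\}$ in polynomial time so that:*

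*(i) $X_j=\theta$ whenever the outcome is $(\theta,j)$;*

*(ii) unconditionally, the $X_j$ are independent and $\Pr[X_j=\theta]=q_{\theta j}$.*

**Algorithm 1.** Compute the controls for $j=1,\dots,M$, and initialize each virtual status to $s^j_1$. In each period $t$:

1. From the virtual statuses, obtain the cap vectors $U_\theta$ for all $\theta\in\Theta_t$.
2. Apply Lemma 1(iii) to each $U_\theta$, obtaining a random assortment with sale probabilities $y_\theta$.
3. If $\theta$ arrives, offer its random assortment with probability $1/2$, and otherwise offer nothing.
4. Apply Proposition 2 to the realized outcome, with $q_{\theta j}=p_\theta U_{\theta j}$ and $z_{\theta j}=p_\theta y_{\theta j}/2$. Whenever $X_j\ne\bot$, remove $I_{X_j}$ from the virtual status of $j$.

#### Performance Analysis.

**Theorem 2.** *Under random utility choice, Algorithm 1 has approximation ratio $(1/8-\epsilon)/(1+\ln\rho)$. Its running time is polynomial in the input size and $1/\epsilon$.*

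Let $\Phi=\sum_\theta p_\theta\mathbb E[F_\theta(U_\theta)]$, where the chosen controls are run independently. The main step compares $\Phi$ with arbitrarily correlated controls.

**Proposition 3.** *Suppose that (2) holds. Let $U^*=(U^*_{\theta j})$ be a random family such that, for each $j$, $(U^*_{\theta j})_\theta$ is a control of $j$ with bounds $\bar u_{\theta j}$. Then*
$$\Phi\ge\tfrac12\sum_\theta p_\theta\mathbb E[F_\theta(U^*_\theta)]-\epsilon\overline V.$$

*Proof.* Fix a type and two cap vectors $u,u^*$. Apply Lemma 1(i) to $x=u\vee(u^*_{<j},0,\mathbf 0)$ and $x'=(u_{<j},u^*_j,\mathbf 0)$. Since $x\wedge x'\ge(u_{<j},0,\mathbf 0)$, we get
$$F(u\vee(u^*_{\le j},\mathbf 0))-F(u\vee(u^*_{<j},0,\mathbf 0))\le F(u_{<j},u^*_j,\mathbf 0)-F(u_{<j},0,\mathbf 0).$$
The left sides sum over $j$ to $F(u\vee u^*)-F(u)\ge F(u^*)-F(u)$. Taking $U^*$ independent of $U$ and using (1) gives
$$\sum_\theta p_\theta\mathbb E[F_\theta(U^*_\theta)]\le\Phi+\sum_j\sum_\theta p_\theta\mathbb E[r_{\theta j}(U^*_{\theta j})].\tag{3}$$

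The policy that offers only $j$, and only to $\theta$, shows that $p_\theta w_{\theta j}\bar u_{\theta j}\le\overline V$. The chosen control of $j$ is optimal for the estimated rewards. By (2), the double sum in (3) is therefore at most
$$\sum_j\sum_\theta p_\theta\mathbb E[r_{\theta j}(U_{\theta j})]+2\delta M|\Theta|\overline V=\Phi+2\epsilon\overline V.$$
The equality holds because the chosen controls are independent and (1) telescopes. ∎

*Proof of Theorem 2.* Proposition 2 applies in Step 4 because $y_\theta\le U_\theta$ and $\sum_jy_{\theta j}\le1$. By its part (i), virtual statuses remain inside actual ones, so all offers are feasible. By its part (ii), the virtual statuses evolve as independent runs of the chosen controls. Lemma 1(iii) then shows that the expected revenue, given the controls, is at least $\Phi/(4(1+\ln\rho))$.

Now run an optimal policy. Let $S^*_\theta$ be the set it would offer if $\theta$ arrived, given the preceding history, and put $U^*_{\theta j}=\phi_\theta(j,S^*_\theta)$. For each $j$ this is a control, with the rest of the system as side information. By Lemma 1(ii), $\sum_\theta p_\theta\mathbb E[F_\theta(U^*_\theta)]=\overline V$. Hence $\Phi\ge(1/2-\epsilon)\overline V$ with probability at least $1-\epsilon$. Finally, $(1-\epsilon)(1/2-\epsilon)/4\ge1/8-\epsilon$. ∎

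## 6. Policy for Arbitrary Prices

This section assumes only substitutability and an assortment oracle.

#### Fluid Relaxation.

For each $\theta$, choose a distribution $x_\theta$ over sets of resources that are initially vacant on $I_\theta$. Write $y_{\theta j}=\sum_Sx_\theta(S)\phi_\theta(j,S)$. The choice-based linear program is
$$\max\sum_{\theta,j}p_\theta w_{\theta j}y_{\theta j}\quad\text{s.t.}\quad\sum_{\theta:\,n\in I_\theta}p_\theta y_{\theta j}\le1\quad\text{for all }j,n.\tag{LP}$$
The offer frequencies of any policy are feasible, so the optimal value is at least $\overline V$.

Separation in the dual is an assortment problem with adjusted prices. Ineligible resources can be given price zero and deleted from the oracle's answer, by substitutability. Thus the ellipsoid method solves (LP) in polynomial time.

#### Algorithm Design.

Let $G^j$ and $\Delta^j$ solve (DP) for resource $j$, with $\bar u_\theta=y_{\theta j}$ and $r_\theta(u)=w_{\theta j}u$. Define the current *margin* $m_{\theta j}$ to be $(w_{\theta j}-\Delta^j_\theta(s^j_t))^+$ if $I_\theta\subseteq s^j_t$, and $0$ otherwise.

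**Algorithm 2.** When $\theta$ arrives, draw $S_\theta\sim x_\theta$ and offer $S'_\theta=\{j\in S_\theta:m_{\theta j}>0\}$.

#### Performance Analysis.

**Theorem 3.** *Under substitutable choice with an assortment oracle, Algorithm 2 has approximation ratio $\Omega(\log\log L/\log L)$.*

We use the following prophet inequality.

**Lemma 2 (Chawla et al. 2019, Theorem 1.1).** *Suppose there is one unit of each slot. Independent buyers, drawn from known finitely supported distributions, each value an interval of at most $L$ slots. Some online allocation rule obtains an $\Omega(\log\log L/\log L)$ share of the expected offline optimal welfare.*

*Proof of Theorem 3.* Given the statuses, the period-$t$ revenue plus $\sum_jG^j_{t+1}(s^j_{t+1})$ has mean
$$\sum_jG^j_{t+1}(s^j_t)+\sum_{\theta\in\Theta_t}p_\theta\,\mathbb E\sum_j\phi_\theta(j,S'_\theta)m_{\theta j}\ \ge\ \sum_jG^j_{t+1}(s^j_t)+\sum_{\theta\in\Theta_t}p_\theta\sum_jy_{\theta j}m_{\theta j}.$$
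The inequality is substitutability. By (DP), the right side equals $\sum_jG^j_t(s^j_t)$. The policy therefore earns at least $\sum_jG^j_1(s^j_1)$.

Fix $j$. Consider the single-resource market in which type $\theta$ arrives with probability $p_\theta y_{\theta j}$ and has value $w_{\theta j}$. An online rule for this market defines a control of the same value: set $u_\theta=y_{\theta j}$ if the rule would serve $\theta$, and $u_\theta=0$ otherwise. So $G^j_1(s^j_1)$ is at least the welfare guaranteed by Lemma 2.

It remains to bound the offline optimum of this market. Mark each arrival independently with probability $1/2$. Keep a marked request unless its first slot lies in another marked request. The kept requests are disjoint. By the constraint in (LP) and independence across periods, a marked request is kept with probability at least $1/2$. The expected offline optimum is thus at least $\frac14\sum_\theta p_\theta w_{\theta j}y_{\theta j}$. Summing over $j$ completes the proof. ∎

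**Remark 1.** The proof compares the revenue with $\sum_{\theta,j} p_\theta w_{\theta j}y_{\theta j}$. It works for any $y$ that satisfies the constraints in (LP) and $0\le y_{\theta j}\le\mathbb E[\phi_\theta(j,S_\theta)]$.

Running whichever of the two algorithms has the better guarantee proves Theorem 1(i).

## 7. Hardness Results

In this section the price of a stay is its length times a *nightly rate*.

**Theorem 4.** *For every integer $K\ge2$, it is NP-hard to distinguish $\overline V\ge V_0$ from $\overline V\le26V_0/K$, for a given $V_0$ (a meaningful gap once $K>26$). This holds on instances with all of the following properties:*

- *$L\le K^{2K}$.*
- *Each room has one nightly rate in $\{2,4,\dots,2^K\}$, so $\rho\le2^{K-1}$.*
- *Each type has an explicit distribution over rankings, and the number of rooms it might buy is bounded by a function of $K$.*
- *Arrivals are stationary. Alternatively, they may be taken to be Bernoulli.*

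For fixed $K$, both oracles can be implemented on these instances by enumeration. The proof has three components.

### 7.1. Nested Stays

Take a complete $B$-ary tree with $K$ levels. Its $N=B^{K-1}$ leaves are the slots and form level 1. Each node $z$ corresponds to the interval $I_z$ of leaves below it. All slots are initially vacant.

A *customer* is a choice model together with nightly rates. For each level $i$, let $\mathcal D_i$ be a finitely supported distribution over customers, and let $\Lambda$ be a positive integer. A customer of node $z$ requests $I_z$. We consider two arrival processes.

- *Stationary.* The number of periods is $\Lambda$ times the number of nodes. Each period draws a uniform node, and then a customer from the distribution of its level.
- *Bernoulli.* Nodes are processed in order of increasing level. For a node of level $i$, each customer in the support of $\mathcal D_i$ receives $\Lambda$ periods. In each of them she arrives with her probability under $\mathcal D_i$.

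For $P\subseteq\mathcal M$, let $\Psi_i(P)$ be the mean, over $\mathcal D_i$, of the largest expected revenue per night from an assortment contained in $P$. Let
$$\Psi^*=\max\Big\{\sum_{i=1}^K\Psi_i(P_i):P_1,\dots,P_K\text{ pairwise disjoint}\Big\},$$
and let $\bar r_j$ be the largest nightly rate of room $j$.

**Lemma 3.** *Under either arrival process, $\ \overline V\le\Lambda N\Psi^*+\dfrac{KN}{B}\sum_j\bar r_j$.*

*Proof.* Fix any policy. Call a sale of $j$ at a nonroot node *splitting* if $j$ was vacant on the whole parent interval just before the sale. For each room and each parent $z'$ there is at most one such sale, and it earns at most $\bar r_j|I_{z'}|/B$. The intervals of each level have total length $N$, so the second term covers all splitting sales.

Let $Z_z$ be the current set of rooms for which $I_z$ is a maximal vacant interval of the tree. Every nonsplitting sale at $z$ is a sale of a room in $Z_z$. If $S$ is offered, substitutability bounds the revenue from $S\cap Z_z$ by the revenue of offering $S\cap Z_z$ alone. Averaged over $\mathcal D_i$, an arrival at a level-$i$ node $z$ thus yields nonsplitting revenue at most $|I_z|\Psi_i(Z_z)$.

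Along each leaf-to-root path the sets $Z_z$ are disjoint. Counting $z$ once for each slot of $I_z$ gives
$$\sum_z|I_z|\Psi_{\mathrm{level}(z)}(Z_z)\le N\Psi^*.\tag{4}$$
For stationary arrivals, apply (4) in each period and sum.

For Bernoulli arrivals, evaluate $Z_z$ when the periods of $z$ begin. No room joins $Z_z$ during those periods. A room in $Z_z$ is already partly booked within every proper ancestor of $z$, and those ancestors are processed later. The sets are therefore still disjoint along paths, so (4) holds on every sample path. Given the earlier history, the periods of $z$ yield expected nonsplitting revenue at most $\Lambda|I_z|\Psi_{\mathrm{level}(z)}(Z_z)$. Summing over $z$ proves the bound. ∎

### 7.2. Hidden Groups

A *Label Cover* instance is a bipartite graph on $\Xi\cup\mathcal V$ with a map $\pi_e:[Q]\to[Q']$ for each edge $e$. A labeling gives each $\xi\in\Xi$ a label $a(\xi)\in[Q]$ and each $v\in\mathcal V$ a label $b(v)\in[Q']$. It satisfies $e=(\xi,v)$ if $\pi_e(a(\xi))=b(v)$. The *value* of the instance is the largest fraction of edges satisfied by a labeling.

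**Lemma 4 (Arora et al. 1998, Raz 1998; in the regular form of Feige 1998).** *There is an absolute constant $c_0$ such that, for every $\eta\in(0,1/2]$, it is NP-hard to distinguish value $1$ from value at most $\eta$. This holds for biregular instances whose degrees and label sets have size at most $\eta^{-c_0}$.*

Take $\eta=K^{-3}$ and $m=K^2Q$. We call the two cases YES and NO.

*Rooms.* Fix a number $C$ of *classes* and integers $n_c\ge(CQm)^2$. The rooms of class $c\in[C]$ form the set
$$\mathcal M_c=\{(v,x,c,k):v\in\mathcal V,\ x\in[K]^{Q'},\ k\in[n_c]\}.$$
Write $\mu_c(P)=|P\cap\mathcal M_c|/|\mathcal M_c|$.

*Profiles.* To draw a *level-$i$ profile*, first choose $\xi\in\Xi$ uniformly. Then, independently for every *position* $(a,c,\ell)\in[Q]\times[C]\times[m]$, draw a room $g(a,c,\ell)=(v,x,c,k)$ as follows:

1. Choose a uniform edge $e=(\xi,v)$ at $\xi$.
2. Choose $x$ uniformly subject to $x_{\pi_e(a)}=i$.
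3. Choose $k\in[n_c]$ uniformly.

*Group* $a$ consists of the rooms $g(a,\cdot,\cdot)$. A profile is *proper* if all its rooms are distinct. Each pair of positions collides with probability at most $(CQm)^{-2}$, even conditional on $\xi$ and on the room in any one position. Under such conditioning, the profile is therefore proper with probability at least $1/2$.

For a profile and a set $P$ of rooms, let
$$d_c(P)=\max_{a\in[Q]}\frac{|\{\ell:g(a,c,\ell)\in P\}|}{m}.$$

**Lemma 5.**

*(i) In the YES case there are labels $a(\xi)$ and a partition $P_1,\dots,P_K$ of the rooms with $\mu_c(P_i)=1/K$ and the following property. In a level-$i$ profile, each room $g(a(\xi),c,\ell)$ is uniform on $P_i\cap\mathcal M_c$.*

*(ii) In the NO case, for every level $i$, class $c$ and set $P$, a level-$i$ profile satisfies $\mathbb E[d_c(P)]\le\mu_c(P)+2/K$.*

*Proof.* (i) Take a labeling that satisfies all edges, and put $(v,x,c,k)$ in $P_i$ when $x_{b(v)}=i$. In group $a(\xi)$, Step 2 conditions exactly on $x_{b(v)}=i$. By biregularity, $v$ is uniform.

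(ii) Let $f_v(x)$ be the fraction of indices $k$ with $(v,x,c,k)\in P$. For uniform $x$, define
$$h_v(b)=\mathbb E[f_v(x)\mid x_b=i]-\mathbb E[f_v(x)]=\mathbb E\big[f_v(x)(K\mathbf 1\{x_b=i\}-1)\big].$$
The functions $K\mathbf 1\{x_b=i\}-1$, for $b\in[Q']$, are orthogonal and have squared norm $K-1$. Since $0\le f_v\le1$, Bessel's inequality gives $\sum_bh_v(b)^2\le K$.

Let $\lambda(\xi,a)=\Pr[g(a,c,\ell)\in P\mid\xi]$, and let $a(\xi)$ maximize it. For a uniform edge $e=(\xi,v)$, biregularity gives
$$\mathbb E\max_a\lambda(\xi,a)=\mu_c(P)+\mathbb E\big[h_v(\pi_e(a(\xi)))\big].\tag{5}$$
Label each $v$ at random, choosing $b$ with probability at least $h_v(b)^2/K$. The expected fraction of satisfied edges is at least $\mathbb E[h_v(\pi_e(a(\xi)))^2]/K$, and it is at most $K^{-3}$. By Cauchy–Schwarz, the last term of (5) is at most $1/K$.

Given $\xi$, the fraction of indices $\ell$ with $g(a,c,\ell)\in P$ has mean $\lambda(\xi,a)$ and variance at most $1/m$. The expected largest deviation over the $Q$ groups is thus at most $\sqrt{Q/m}=1/K$. ∎

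In the YES case we call group $a(\xi)$ the *good group* of the profile.

### 7.3. A Ranking Model That Rewards Complete Groups

Take $C=K$, and give the rooms of class $c$ the nightly rate $2^c$. A proper profile defines the following customer. She draws three independent quantities:

- a class $c^*$, with $\Pr[c^*=c]=2^{-c}$ for $c\in[K]$ (with the remaining probability she buys nothing);
- a uniformly random subset $A\subseteq[Q]$;
- a uniform index $\ell^*\in[m]$.

Her ranking starts with the *decoys*, which are all rooms $g(a,c,\ell)$ with $a\notin A$ and $c<c^*$, in order of increasing class. Next come the *targets* $g(a,c^*,\ell^*)$ with $a\in A$. Then comes the no-purchase option. Remaining ties are broken in a fixed way.

Each additional group from which the seller offers a cheap room halves the chance that the customer reaches an expensive target.

**Lemma 6.**

*(i) If $S$ is contained in one group, each class-$c$ room of $S$ is bought with probability at least $2^{-c-1}/m$.*

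*(ii) Every assortment $S$ earns at most $3+\frac12\sum_cd_c(S)$ per night in expectation.*

*Proof.* (i) Let $g(a,c,\ell)\in S$. If $c^*=c$, $a\in A$ and $\ell^*=\ell$, then no decoy is offered and this room is the only offered target.

(ii) Let $T_c$ be the set of groups that have a room of class at most $c$ in $S$. Put $\tau_c=|T_c|$, with $T_0=\emptyset$.

A class-$c$ decoy is bought only if $c^*>c$, $T_{c-1}\subseteq A$ and $T_c\not\subseteq A$. This has probability at most $2^{-c}(2^{-\tau_{c-1}}-2^{-\tau_c})$. After multiplying by the rate $2^c$, the sum over $c$ telescopes. So decoys earn at most $1$.

A class-$c$ target is bought only if $c^*=c$, $T_{c-1}\subseteq A$, and $g(a,c,\ell^*)\in S$ for some $a$. These three events are independent. Hence such targets earn at most
$$2^{-\tau_{c-1}}\min\{1,\tau_cd_c(S)\}.$$
If $\tau_c=\tau_{c-1}$, this is at most $d_c(S)/2$, because $\tau2^{-\tau}\le1/2$ for integers $\tau\ge0$. For the remaining classes the values $\tau_{c-1}$ are distinct, so together they contribute at most $\sum_{\tau\ge0}2^{-\tau}=2$. ∎

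### 7.4. Putting Everything Together

*Proof of Theorem 4.* Set $n_c=2^{K-c}(KQm)^2$. Then $W=2^c|\mathcal M_c|$ does not depend on $c$, and the nightly rates of all rooms sum to $KW$. Set $B=K^2$ and $\Lambda=2W/K$, which is an integer. Let $\mathcal D_i$ be the law of the customer defined by a level-$i$ profile. An improper profile gives a customer who never buys.

For fixed $K$, each $\xi$ has boundedly many profiles, each with boundedly many rankings. The construction therefore takes polynomial time and has the listed properties.

*NO case.* Lemmas 5(ii) and 6(ii) give $\Psi_i(P)\le4+\frac12\sum_c\mu_c(P)$. Hence $\Psi^*\le9K/2$, and Lemma 3 yields
$$\overline V\le\frac{2W}{K}\cdot N\cdot\frac{9K}{2}+\frac{KN}{K^2}\cdot KW=10NW.$$

*YES case.* Offer each customer those rooms of her good group that are vacant on her interval. Rooms of $P_i$ are then offered only at level $i$.

Fix $j\in P_i\cap\mathcal M_c$ and a level-$i$ node $z$. Room $j$ remains vacant on $I_z$ until it is sold at $z$. By Lemma 5(i), a level-$i$ profile is proper and has $j$ in its good group with probability at least $mK/(2|\mathcal M_c|)$. By Lemma 6(i), such a customer buys $j$, if it is still vacant, with probability at least $2^{-c-1}/m$.

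These bounds hold whatever the history. Under either arrival process, the resulting lower bounds on the per-period probability of a sale sum to at least
$$\Lambda\cdot\frac{mK}{2|\mathcal M_c|}\cdot\frac{2^{-c-1}}{m}=\frac{\Lambda K}{4W}=\frac12.$$
So $j$ is sold at $z$ with probability at least $1-e^{-1/2}>0.39$. Summing over rooms and nodes gives $\overline V\ge V_0:=0.39KNW$. Finally, $10NW<26V_0/K$. ∎

*Proof of Theorem 1(ii).* Suppose that a policy has a ratio above $26/K$ on the instances of Theorem 4. It earns at least $10.1NW$ in the YES case and at most $10NW$ in the NO case. Each run earns between $0$ and $KNW$, so $O(K^2)$ simulated runs distinguish the cases with bounded error. This would give $\mathrm{NP}\subseteq\mathrm{BPP}$.

Write $\Gamma=\Gamma(L,\rho)$. If $\Gamma\le104$ there is nothing to prove. Otherwise take $K=\lfloor\Gamma/2\rfloor\ge\Gamma/4$. Then $2^{K-1}\le\rho$ and $K^{2K}\le\exp(\Gamma\ln\ln L)\le L$, while $26/K\le104/\Gamma$. ∎

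**Remark 2.** Theorem 2 does not extend to all substitutable models, even when $\rho=1$. Use one class with rate $1$. Let each offered room of a group be bought with probability $1/m$ if no other group is represented in the offer, and with probability $0$ otherwise. This model is substitutable and earns at most $d_1(S)$ per night. With $B=K^2$ and $\Lambda=M/K$, the proof above gives $\overline V\ge0.39NM$ in the YES case and $\overline V\le4NM/K$ in the NO case.

### 7.5. Nested Logit

Constant factors already fail for a standard parametric model. Place all rooms in one nest, with weights $\nu_j\ge0$ and dissimilarity $\gamma\in(0,1]$:
$$\phi(j,S)=\frac{\nu_j}{\nu(S)}\cdot\frac{\nu(S)^\gamma}{1+\nu(S)^\gamma}.$$
Nothing is bought if $\nu(S)=0$. At $\gamma=1$ this is MNL, which admits a constant factor.

**Theorem 5.** *There is an absolute constant $c_1>0$ with the following property. For every rational $\gamma\in(0,1)$ and all sufficiently large $L$, it is NP-hard to approximate $\overline V$ within a factor of $(\log L)^{-c_1\gamma}$ under this model, with stationary or with Bernoulli arrivals. No polynomial-time policy attains that ratio unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

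The proof, in Appendix B, reuses Lemmas 3 and 5. It lets nightly rates depend on the customer type, as the model allows.

## 8. Extension to Pooled Inventories

#### Model.

In the classical hotel model, *product* $j$ has an integer inventory $C_{jn}\ge0$ on night $n$. It can be offered whenever a unit remains on every requested night, and no physical room is assigned. We may assume $C_{jn}\le T$. Unit inventories give the model of Section 3, so all hardness results carry over.

**Theorem 6.** *With arbitrary pooled inventories, Theorem 2 holds with $1/192$ in place of $1/8$, and Theorem 3 holds as stated. Hence Theorem 1 also holds.*

#### Algorithm Design.

Replace product $j$ by resources $(j,e)$ for $e\in[T]$, called its *copies*. Copy $(j,e)$ has initial status $\{n:C_{jn}\ge e\}$. A product is displayed when one of its copies is offered, and a sale goes to the first offered copy. This preserves substitutability, random utility, $L$ and $\rho$. Every policy for the copies is feasible for the pooled instance and earns the same revenue there.

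As in capacitated interval coloring (Epstein et al. 2009), we group requests by their bottleneck. Give the pair $(\theta,j)$ *grade* $i$ if $2^i\le\min_{n\in I_\theta}C_{jn}<2^{i+1}$. Pairs with no grade can never be sold and are excluded. Reserve for grade $i$ the copies with indices in
$$J_i=\{e\in[T]:2^{i-1}<e\le2^i\}.$$
These index sets are disjoint. For each grade that occurs, $|J_i|\ge2^{i-1}$, and the reserved copies are initially vacant on the intervals of that grade.

For the first guarantee, run Algorithm 1 on the copies. For the second, solve (LP) on the products, with right-hand sides $C_{jn}$. Draw $S_\theta$, keep each of its products with probability $1/8$, and replace each kept product by a uniform copy reserved for its grade. Run Algorithm 2 with these assortments and with $y_{\theta,(j,e)}=y_{\theta j}/(8|J_i|)$ for $e\in J_i$, where $i$ is the grade of $(\theta,j)$. All other entries of $y$ are zero.

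#### Performance Analysis.

*Proof of Theorem 6.* Fix $j$, $i$ and a slot $n$. A grade-$i$ interval through $n$ contains a slot with inventory below $2^{i+1}$. It therefore contains the nearest such slot at or to the left of $n$, or the nearest one at or to the right. Consequently, in any feasible integral or fractional solution,
$$\text{the grade-}i\text{ sales of }j\text{ put load at most }2^{i+2}\text{ on every slot.}\tag{6}$$

By (6), the numbers $y_{\theta,(j,e)}$ put load at most $1$ on each slot of each copy. By substitutability, they are at most the sale probabilities of the random assortment of copies. They retain $1/8$ of the value of the linear program. Remark 1 now gives the second guarantee.

For the first, we use the theorem of Kierstead and Trotter (1981). It provides a deterministic online algorithm that colors any sequence of intervals of maximum load $k$ with at most $3k-2$ colors, so that intersecting intervals receive different colors.

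Run an optimal pooled policy, and apply this algorithm separately to the sales of each product and grade. By (6), grade $i$ uses at most $3\cdot2^{i+2}$ colors. Identify the $|J_i|$ colors of highest expected revenue with the reserved copies. Together these colors earn at least $1/24$ of the pooled optimum.

Set $U^*_{\theta,(j,e)}=\phi_\theta(j,S^*_\theta)$ if a sale of $j$ to $\theta$ would receive the color identified with $e$, and set it to $0$ otherwise. That color is determined by the history and $I_\theta$, so this defines a control of each copy. For each $\theta$, at most one copy of each product has a positive entry. By substitutability, Lemma 1(ii) applies with $S$ equal to the set of those copies. Hence $\sum_\theta p_\theta\mathbb E[F_\theta(U^*_\theta)]$ is at least $1/24$ of the pooled optimum.

The optimum for the copies is at most the pooled optimum. Proposition 3 and the proof of Theorem 2 therefore give the ratio
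$$\frac{(1-\epsilon)(1/48-\epsilon)}{4(1+\ln\rho)}\ge\frac{1/192-\epsilon}{1+\ln\rho}.\qquad∎$$

## 9. Conclusion

We have determined, up to absolute constants, how well the online optimum can be approximated for consecutive stays under random utility choice. Over this class, a constant factor is possible exactly when the stay length or the price spread is bounded, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$.

Three questions remain. First, our upper and lower bounds for nested logit do not match in the exponent of $\log L$. Second, we have not optimized constants, and the best ratio at $\rho=1$ is unknown. Third, it would be useful to characterize the subclasses of choice models that, like MNL, admit a constant factor under arbitrary prices.

## Appendix A. Omitted Details in Section 5

*Estimating the rewards.* Divide $[0,\bar u_{\theta j}]$ into $\lceil2/\delta\rceil$ equal parts. At each grid point, estimate (1) from fresh independent simulations of the first $j-1$ controls, and interpolate linearly between grid points.

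By Lemma 1(i), each sample lies in $[0,w_{\theta j}\bar u_{\theta j}]$ and equals $0$ at $u=0$. Take $O(\delta^{-2}\log(M|\Theta|/(\delta\epsilon)))$ samples per point. By Hoeffding's inequality and a union bound, with probability at least $1-\epsilon$ all grid errors are at most $\delta w_{\theta j}\bar u_{\theta j}/2$. Since $r_{\theta j}$ is $w_{\theta j}$-Lipschitz, interpolation adds at most the same amount. This proves (2).

*Proof of Proposition 2.* We use sequential selection, as in Alaei (2014). Let $\zeta_j=\sum_{j'<j}\sum_\theta z_{\theta j'}\le1/2$. Take independent pairs $(X_j,Y_j)$ with $Y_j\in\{0,1\}$, such that $Y_j=0$ when $X_j=\bot$ and
$$\Pr[X_j=\theta]=q_{\theta j},\qquad\Pr[X_j=\theta,\ Y_j=1]=\frac{z_{\theta j}}{1-\zeta_j}\le q_{\theta j}.$$
The *winner* is $(X_j,j)$ for the first $j$ with $Y_j=1$, and is empty if there is no such $j$.

Since $\Pr[Y_j=0]=(1-\zeta_{j+1})/(1-\zeta_j)$, the event $Y_1=\dots=Y_{j-1}=0$ has probability $1-\zeta_j$. The winner is thus $(\theta,j)$ with probability $z_{\theta j}$, so it has the same law as the outcome.

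Sample the pairs conditional on the winner being the observed outcome. This gives (i) and (ii). The conditioning restricts each pair separately, so the sampling takes polynomial time. ∎

## Appendix B. Omitted Proof in Section 7

*Proof of Theorem 5.* Write $\gamma=\gamma_1/\gamma_2$ with integers $1\le\gamma_1<\gamma_2$. Use Section 7.2 with one class and $n_1=2(Qm)^2$.

In a proper profile, give each room of group $a$ the weight $\beta_a/m$, where $\beta_a=2^{-\gamma_2a}$, and the nightly rate $\beta_a^{-\gamma}=2^{\gamma_1a}$. All other rooms, and all rooms for an improper profile, have weight and rate zero. Set
$$\Lambda=\frac{M}{2mK},\qquad B=2mK^2\,2^{\gamma_1Q}.$$
Both are integers.

*Revenue of an assortment.* Let $S$ contain a fraction $f_a$ of group $a$, and suppose $d=d_1(S)=\max_af_a>0$. Put $\kappa_a=\beta_a/\nu(S)$, so that $f_a\kappa_a\le1$. The revenue per night is at most
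$$\sum_af_a\kappa_a^{1-\gamma}\le\sum_{a:\,\kappa_a\le1/d}d\,\kappa_a^{1-\gamma}+\sum_{a:\,\kappa_a>1/d}\kappa_a^{-\gamma}\le4d^\gamma.$$
The last step holds because, in each of the two sums, every term is at most $d^\gamma$ and successive terms differ by a factor of at least $2$.

*NO case.* Lemma 5(ii) and Jensen's inequality give $\Psi_i(P)\le4(\mu_1(P)+2/K)^\gamma$. By concavity, $\Psi^*\le4K(3/K)^\gamma\le12K^{1-\gamma}$. The second term in Lemma 3 is at most $KNM2^{\gamma_1Q}/B=\Lambda N$. Thus $\overline V\le13\Lambda NK^{1-\gamma}$.

*YES case.* Offer the good group if all of its rooms are vacant on the requested interval, and otherwise offer nothing. Offering group $a$ earns $1/(1+\beta_a^\gamma)\ge1/2$ per night, and it sells each room with probability at most $1/m$.

Rooms of $P_i$ are sold only at level $i$. By Lemma 5(i), a given such room is ever sold at a given level-$i$ node with probability at most $\Lambda K/M=1/(2m)$. In any period, the good group of any fixed proper profile is therefore entirely vacant with probability at least $1/2$. Arrivals are independent of the current statuses, and a profile is proper with probability at least $1/2$. Hence $\overline V\ge\Lambda NK/8$.

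*Conclusion.* The ratio between the two bounds is $104K^{-\gamma}$. Since $Q\le K^{3c_0}$, we have $\log_2N\le K\log_2B\le\gamma_1K^{c_2}$ for an absolute constant $c_2$. Given $L$, take $K=\lfloor(\log_2L/\gamma_1)^{1/c_2}\rfloor$, so that $N\le L$. For large $L$, $104K^{-\gamma}$ is less than half of $(\log L)^{-\gamma/(2c_2)}$. This proves NP-hardness with $c_1=1/(2c_2)$.

A single run earns at most $NM2^{\gamma_1Q}$, which for fixed $K$ and $\gamma$ is a constant multiple of $\Lambda N$. The choice probabilities can be simulated to exponentially small error. The statement about policies therefore follows by simulation, as in the proof of Theorem 1(ii). ∎
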